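\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dd}{\mathbf{d}_1}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
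\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}_1(H)}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Law}{\operatorname{Law}}

\title[The master equation in infinite dimension]{The Master Equation and the Convergence Problem for Mean Field Games in Infinite Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nonlinear Mean Field Games with common noise whose players have their state in a Hilbert space. For smooth Lasry--Lions monotone data we prove that the master equation has a unique mild solution on every time interval, and that this solution is smooth in the state and in the measure. The dynamics is built on an arbitrary $C_0$-semigroup, and one of three conditions is required: the individual noise covers the control directions up to a strongly damped remainder, the Ornstein--Uhlenbeck semigroup is smoothing along these directions, or the individual problem is convex. This includes delay equations, vintage capital models, and heat equations with finitely many noisy modes. We then prove that closed-loop Nash equilibria of the $N$-player game converge at the optimal rate $1/N$, in the smoothing case and in the case where the noise covers the control directions exactly.
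\end{abstract}

\maketitle

\section{Introduction}

This paper deals with Mean Field Games (MFG) set in a real separable Hilbert space $H$. Each player controls an equation
\begin{equation}\label{state}
\d X_t=(AX_t+B\alpha_t)\,\d t+\Sigma\,\d W_t+\Sigma_0\,\d W^0_t
\end{equation}
and, given the distribution $m_t$ of the population, minimizes
\begin{equation}\label{cost}
J(\alpha;m_\cdot)=\E\Big[\int_0^T\big(\ell(X_t,\alpha_t)+F(X_t,m_t)\big)\d t+G(X_T,m_T)\Big].
\end{equation}
We study the master equation for $U:[0,T]\times H\times\cP\to\R$,
\begin{equation}\label{ME}\tag{\textbf{ME}}
\begin{aligned}
&-\partial_tU-\mathcal{L}U+\cH(x,B^*D_xU)\\
&\qquad+\int_H\ip{\cH_p(y,B^*D_xU(t,y,m)),B^*D_mU(t,x,m,y)}\,m(\d y)=F(x,m),\qquad U(T)=G,
\end{aligned}
\end{equation}
and the Nash system for $v^1,\dots,v^N:[0,T]\times H^N\to\R$,
\begin{equation}\label{NS}\tag{\textbf{NS}}
\begin{aligned}
&-\partial_tv^i-\mathbf{L}v^i+\cH(x_i,\nabla_iv^i)+\sum_{j\ne i}\ip{\cH_p(x_j,\nabla_jv^j),\nabla_jv^i}=F(x_i,m_\bx),\\
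&\qquad v^i(T,\bx)=G(x_i,m_\bx).
\end{aligned}
\end{equation}
Here:
\begin{enumerate}[(i)]
\item $A$ generates a $C_0$-semigroup, $B,\Sigma,\Sigma_0$ are bounded operators, and $W,W^0$ are independent cylindrical Wiener processes, the individual and the common noise;
\item $\cH(x,p)=\sup_a\{-\ip{a,p}-\ell(x,a)\}$;
\item with $Q=\Sigma\Sigma^*$ and $Q^0=\Sigma_0\Sigma_0^*$, the operator $\mathcal L$ is formally
\begin{align*}
\mathcal LU={}&\ip{Ax,D_xU}+\tfrac12\Tr[(Q+Q^0)D_x^2U]+\tfrac12\iint\Tr[Q^0D_m^2U]\,m(\d y)m(\d y')\\
&+\int\Big(\ip{Ay,D_mU}+\tfrac12\Tr[(Q+Q^0)D_yD_mU]+\Tr[Q^0D_xD_mU]\Big)m(\d y);
\end{align*}
\item $m_\bx=\frac1N\sum_j\delta_{x_j}$, $\nabla_j=B^*D_{x_j}$, and $\mathbf L$ is the generator of $N$ uncontrolled copies of \eqref{state} with independent individual noises and the same $W^0$.
\end{enumerate}
Both equations are understood in mild form, so only the semigroups of $\mathcal L$ and $\mathbf L$ will be used.

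MFG were introduced in \cite{HMC,LL} as limits of games with many players. In finite dimension this limit was justified for closed-loop equilibria by Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL}, who solved the master equation with common noise and deduced the convergence of the Nash system. See also \cite{CD,CCD,JM} for the master equation and \cite{La,PT} for other approaches to convergence. Models with delay, age structure or spatial structure lead to infinite dimensional states, and there much less is known. The linear-quadratic case is treated in \cite{FGG,FZ,GR,LF1,LF2}, including master equations \cite{FZ,GR} and approximate Nash equilibria \cite{LF1,LF2}. The first nonlinear result is due to Federico, Gozzi and \'Swi\k{e}ch \cite{FGSw}. They solved the coupled Hamilton--Jacobi--Bellman (HJB) and Fokker--Planck system for $B=\Sigma=I$, $\Sigma_0=0$ and a self-adjoint $A$ with $(-A)^{-1+\delta}$ of trace class, and pointed to general noise covariances, delays and vintage capital as the next targets. \'Swi\k{e}ch and Wessels \cite{SW} solved the system for degenerate diffusions, assuming the $C^{1,1}$ regularity of value functions, for which sufficient conditions are given in \cite{dFSW}. To our knowledge, outside the linear-quadratic case there has been no result in Hilbert spaces on common noise, on the master equation, or on the convergence of $N$-player Nash equilibria.

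We address these three questions. Theorem \ref{th:master} shows that, for smooth monotone data, \eqref{ME} has a unique solution on any time interval, and that the game with common noise has a unique equilibrium. We need one of the conditions (R1)--(R3) of Assumption \ref{ass:R}; without some condition, singularities form even in dimension one. Condition (R1) holds for equations with delay in the state. It also holds for the heat equation with distributed control, in any space dimension, as soon as a sufficiently large \emph{finite} number of modes is noisy. Condition (R2) is a smoothing estimate with any integrable singularity $t^{-\gamma}$. Condition (R3) is convexity; it requires no noise and covers vintage capital models.

Theorem \ref{th:smooth} shows that under (R2), for large $N$, \eqref{NS} has a unique solution, which lies within $C/N$ of $U(t,x_i,m_\bx)$ together with the equilibrium feedbacks. Theorem \ref{th:struct} gives the same rate, in mean square for the controls, for all history-dependent equilibria when $B=\Sigma S$ with $S$ bounded, and shows that the equilibrium is unique for large $N$. In both cases the trajectories converge at the dimension-free rate $N^{-1/2}$. The operators of \cite{FGSw} satisfy the hypotheses of all three theorems, with any bounded $\Sigma_0$ added.

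Our construction of $U$ combines a local solution with a Lipschitz bound drawn from monotonicity, as in \cite{CD,CCD}. The local solution is a fixed point for $D_xU$, as in \cite{BLL}. No compactness is used. Two steps require arguments specific to infinite dimension. The first is the bound on $D_x^2U$ under (R1), where dissipation replaces the missing noise; a similar division of roles is familiar in ergodic theory \cite{HM}. The second is convergence under (R2). The energy method of \cite{CDLL} controls $\Sigma^*D_{x_j}v^i$, whereas the nonlinearity involves $B^*D_{x_j}v^i$, so it needs $B=\Sigma S$. For the heat equation with distributed control in space dimension two or three, no admissible noise has this property. We use instead a gradient estimate for the particle system which is uniform in $N$, and which makes the quadratic terms of \eqref{NS} a small perturbation.

We assume more regularity of the data than \cite{FGSw,SW}, the noise is additive, and the costs are separated. Convergence of the $N$-player game is not claimed when only (R3), or only (R1) with a nonzero remainder, holds.

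Section \ref{sec:prel} contains the notation, the assumptions and the estimates on the state equation. Section \ref{sec:lin} treats linear equations. Section \ref{sec:loc} constructs local solutions of \eqref{ME}, and Section \ref{sec:glob} makes them global. Section \ref{sec:nash} is devoted to the $N$-player game and Section \ref{sec:ex} to examples. Two auxiliary estimates are proved in the appendices.

\section{Preliminaries and Assumptions}\label{sec:prel}

\subsection{Basic spaces and notations}
The spaces $H$, $K$ (controls) and $\Xi,\Xi_0$ (noises) are real separable Hilbert spaces. The set $\cP$ of probability measures with finite first moment carries the Monge--Kantorovich distance $\dd$.

Let $\Phi$ map $H^k\times\cP$ into a Banach space. Its derivative $D_m\Phi(x,m,z)$ is a function with values in the bounded linear operators on $H$ into that space, continuous and, for fixed $x$, bounded, such that
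\begin{equation}\label{Dm}
\Phi(x,\Law(\xi_1))-\Phi(x,\Law(\xi_0))=\int_0^1\E\big[D_m\Phi(x,\Law(\xi_\theta),\xi_\theta)(\xi_1-\xi_0)\big]\d\theta
\end{equation}
for all integrable $\xi_0,\xi_1$, where $\xi_\theta=\xi_0+\theta(\xi_1-\xi_0)$. It is a function on $H^{k+1}\times\cP$, so the operation can be iterated. Derivatives of real functions are identified with vectors. We use the following classes.
\begin{enumerate}[(i)]
\item $\cS$ consists of the bounded continuous $\Phi$ whose iterated derivatives, in the space variables (in the Fr\'echet sense) and in $m$, all exist and are bounded and continuous. We write $[\Phi]_n$ for the sum of the sup-norms of the derivatives of order $n$, and $\|\Phi\|_n=\sum_{j\le n}[\Phi]_j$. Every derivative is Lipschitz in the space variables and in $\dd$.
\item $\cG$ consists of the real functions on $H\times\cP$, differentiable in $x$, with $\Phi(0,\cdot)\in\cS$ and $D_x\Phi\in\cS$. Then $\Phi$ and its derivatives are bounded by $C(1+|x|)$, and $D_x$ commutes with $D_m$.
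\item A family $\Phi(t)$ is \emph{regular} in $\cS$ (or $\cG$) if it is jointly Borel and each of the norms defining the class is bounded in $t$.
\end{enumerate}

\begin{lemma}\label{lem:int}
If a sequence is bounded in $\cS$ (or $\cG$) and converges uniformly on bounded sets, then so do all its derivatives, and the limit lies in the same class with the same bounds. Moreover, for $\Phi\in\cS$, $|D_m\Phi|$ is bounded by the $\dd$-Lipschitz constant of $\Phi$.
\end{lemma}
\begin{proof}
Put $m^z_\varepsilon=(1-\varepsilon)m+\varepsilon\delta_z$. By \eqref{Dm},
\[
\big|\Phi(m_\varepsilon^{z+h})-\Phi(m_\varepsilon^z)-\varepsilon D_m\Phi(m,z)h\big|\le2[\Phi]_2\,\varepsilon|h|\Big(|h|+\varepsilon|z|+\varepsilon\int|y|\,m(\d y)\Big).
\]
This gives the last claim. Together with Taylor's formula in the space variables, it shows that first derivatives are approximated by difference quotients, uniformly along the sequence and on bounded sets. So they form a Cauchy sequence, and we pass to the limit in \eqref{Dm} and in its analogue for space derivatives. Higher derivatives follow by induction.
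\end{proof}

\subsection{Assumptions on the operators and on $\cH$, $F$, $G$}
The next three assumptions are in force throughout.

\begin{assumption}\label{ass:A}
The operator $A$ generates a $C_0$-semigroup on $H$. The operators $B:K\to H$, $\Sigma:\Xi\to H$, $\Sigma_0:\Xi_0\to H$ are bounded, and $\int_0^T(\|e^{tA}\Sigma\|_{HS}^2+\|e^{tA}\Sigma_0\|_{HS}^2)\,\d t<\infty$.
\end{assumption}
We set $M=\sup_{t\le T}\|e^{tA}\|$ and $Q_t=\int_0^te^{sA}\Sigma\Sigma^*e^{sA^*}\d s$.

\begin{assumption}\label{ass:H}
\begin{enumerate}[(i)]
\item $\cH:H\times K\to\R$ is smooth and $|\cH_x(x,p)|\le C(1+|p|)$. On each set $H\times\{|p|\le R\}$, $\cH$ and all its derivatives are bounded, and $\cH_{pp}\ge c_RI$ with $c_R>0$.
\item $F,G\in\cG$, and $\int_H(\Phi(x,m)-\Phi(x,m'))(m-m')(\d x)\ge0$ for $\Phi=F,G$ and all $m,m'\in\cP$.
\end{enumerate}
\end{assumption}
The running cost is $\ell(x,a)=\sup_p\{-\ip{a,p}-\cH(x,p)\}$. It is bounded below, may take the value $+\infty$, and satisfies
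\begin{equation}\label{fenchel}
\ell(x,a)+\cH(x,p)+\ip{a,p}\ge0,\quad\text{with equality if and only if }a=-\cH_p(x,p).
\end{equation}

\begin{assumption}\label{ass:R}
At least one of the following holds.
\begin{enumerate}
\item[(R1)] $B=\Sigma S+B'$ with $S,B'$ bounded and $(1+\|S\|^2)\int_0^T\|e^{tA}B'\|^2\d t\le\varepsilon_0$.
\item[(R2)] $e^{tA}B(K)\subset Q_t^{1/2}(H)$ and $\|Q_t^{-1/2}e^{tA}B\|\le Ct^{-\gamma}$ for $0<t\le T$, with $\gamma\in[\frac12,1)$.
\item[(R3)] $G(\cdot,m)$ and $F(\cdot,m)-\cH(\cdot,p)$ are convex for all $m$ and $p$.
\end{enumerate}
\end{assumption}
The number $\varepsilon_0>0$ is fixed in the proof of Proposition \ref{prop:hess}. It depends only on $T,M,\|B\|,\cH,F,G$, and not on $\Sigma$ or $\Sigma_0$. The case $B'=0$ is the usual structure condition of infinite dimensional control \cite{FT}, and (R2) is the usual hypothesis for mild solutions of HJB equations \cite[Ch.~4]{FGS}. Under (R2) we use the singular Gronwall lemma: if $y\ge0$ is bounded and $y(t)\le a+C\int_t^T(s-t)^{-\gamma}y(s)\,\d s$, then $y\le C'a$.

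\subsection{The probabilistic framework and the reference SDE}
We realize $W^0$ and $W$ on the factors of a product space $(\Omega^0\times\Omega^1,\P^0\otimes\P^1)$. Take a predictable version of $I_{0,s}=\int_0^se^{(s-r)A}\Sigma\,\d W_r$, put $I_{t,s}=I_{0,s}-e^{(s-t)A}I_{0,t}$, and define $I^0_{t,s}$ likewise from $\Sigma_0,W^0$. For a $K$-valued family $\beta$ regular in $\cS$, consider
\begin{equation}\label{flow}
\begin{aligned}
X^x_s&=e^{(s-t)A}x+\int_t^se^{(s-r)A}B\beta(r,X^x_r,m_r)\,\d r+I_{t,s}+I^0_{t,s},\\
m_s&=\int_H\P^1\circ(X^y_s)^{-1}\,m(\d y).
\end{aligned}
\end{equation}
We set $P^\beta_{t,s}\Phi(x,m)=\E\,\Phi(X^x_s,m_s)$. For $\beta=0$ this is a semigroup $\cR_{s-t}$, with formal generator $\mathcal L$.

\begin{lemma}\label{lem:flow}
System \eqref{flow} has a unique solution, and $P^\beta_{t,s}=P^\beta_{t,r}P^\beta_{r,s}$ for $t\le r\le s$. The operators $P^\beta_{t,s}$ preserve bounded subsets of $\cS$ and of $\cG$, uniformly in $t,s$. If $\sup_r[\beta(r)]_1\le L$, $\Phi\in\cS$ and $n\ge2$, then
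\begin{align}
[P^\beta_{t,s}\Phi]_1&\le C_0e^{C_0L(s-t)}[\Phi]_1,\label{f1}\\
[P^\beta_{t,s}\Phi]_n&\le C_n\Big(1+[\Phi]_n+\int_t^s[\beta(r)]_n\,\d r\Big),\label{fn}\\
\|P^\beta_{t,s}\Phi-P^{\beta'}_{t,s}\Phi\|_\infty&\le C_L[\Phi]_1\int_t^s\|\beta(r)-\beta'(r)\|_\infty\d r.\label{f0}
\end{align}
Here $C_0$ depends on $M$ and $\|B\|$, and $C_n$ depends on $\Phi,\beta$ only through $\|\Phi\|_{n-1}$ and $\sup_r\|\beta(r)\|_{n-1}$.
\end{lemma}
\begin{proof}
Fix $\omega^0$. Let $Z(x,m)=e^{(s-t)A}x+I_{t,s}+I_{t,s}^0+\zeta(\omega^1;x,m)$, with $\zeta$ bounded in $\cS$ uniformly in $\omega^1$. Let $\mu(m)$ be the law of $Z(y,m)$ under $\P^1\otimes m(\d y)$, and let $\Psi=\Phi(Z(x,m),\mu(m))$. With a tilde denoting an independent copy of $\omega^1$, the chain rule gives $D_x\Psi=D_x\Phi\,D_xZ$ and
\begin{align*}
D_m\Psi(x,m,z)={}&D_x\Phi\,D_mZ(x,m,z)+\tilde\E\big[D_m\Phi(Z,\mu,\tilde Z(z,m))\,D_x\tilde Z(z,m)\big]\\
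&+\int_H\tilde\E\big[D_m\Phi(Z,\mu,\tilde Z(y,m))\,D_m\tilde Z(y,m,z)\big]m(\d y).
\end{align*}
We iterate, using $D_m\int g(y,m)m(\d y)=D_yg(z,m)+\int D_mg(y,m,z)m(\d y)$. Each derivative of $\Psi$ of order $n$ is a finite sum of averages of a derivative of $\Phi$ of some order $j\le n$, applied to $j$ derivatives of $Z$ whose orders add up to $n$. Hence, taking suprema also in $\omega^1$,
\begin{equation}\label{tame}
[\Psi]_1\le3[\Phi]_1[Z]_1,\qquad[\Psi]_n\le C(1+[\Phi]_n+[Z]_n),
\end{equation}
where $C$ depends on $\|\Phi\|_{n-1}$ and $[Z]_1,\dots,[Z]_{n-1}$.

Since $\beta$ is bounded and Lipschitz, the Picard iterates $Z^k_s$ of \eqref{flow} converge uniformly in $(s,\omega,x,m)$. Gronwall's lemma gives uniqueness and \eqref{f0}. Uniqueness and the independence of increments give the Markov property. By \eqref{tame},
\[
[Z_s^{k+1}]_1\le M+CL\int_t^s[Z^k_r]_1\d r,\qquad[Z^{k+1}_s]_n\le C_n\int_t^s\big(1+[\beta(r)]_n+[Z^k_r]_n\big)\d r.
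\]
By induction on $n$, and then on $k$, we get $[Z_s^k]_1\le Me^{CL(s-t)}$ and $[Z_s^k]_n\le C_n(1+\int_t^s[\beta(r)]_n\d r)$. Lemma \ref{lem:int} transfers these bounds to $X_s$, and \eqref{tame} gives \eqref{f1} and \eqref{fn}.

For $\Phi\in\cG$ we have $D_xP^\beta_{t,s}\Phi=\E[(D_xX_s)^*D_x\Phi(X_s,m_s)]\in\cS$. To see that $P^\beta_{t,s}\Phi(0,\cdot)\in\cS$, write $\Phi(x,m)=\Phi(0,m)+\ip{\int_0^1D_x\Phi(\theta x,m)\d\theta,x}$ and use that $I_{t,s}+I^0_{t,s}$ is integrable.
\end{proof}

In particular, for real $\Psi$ and the uncontrolled flow started at time $0$,
\begin{equation}\label{DR}
\begin{aligned}
D_x\cR_\tau\Psi(x,m)&=e^{\tau A^*}\E\,D_x\Psi(X^x_\tau,m_\tau),\\
D_m\cR_\tau\Psi(x,m,z)&=e^{\tau A^*}\E\tilde\E\,D_m\Psi(X^x_\tau,m_\tau,\tilde X^z_\tau).
\end{aligned}
\end{equation}

\section{The Linear Equation: Dynkin's Formula}\label{sec:lin}

For a feedback $\beta$, regular in $\cS$, define
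\[
\cM_\beta\Phi(x,m)=\int_H\ip{\beta(y,m),B^*D_m\Phi(x,m,y)}\,m(\d y),\qquad\cT_\beta\Phi=\ip{\beta,B^*D_x\Phi}+\cM_\beta\Phi.
\]
These operators preserve $\cS$ and $\cG$. We say that a family $\Phi$ has \emph{source} $f$ if $\Phi$ and $f$ are regular in $\cG$ and
\[
\Phi(t)=\cR_{T-t}\Phi(T)+\int_t^T\cR_{s-t}f(s)\,\d s.
\]
The next lemma replaces It\^o's formula. For functions of $x$ alone, a formula of this kind is in \cite{FG}.

\begin{lemma}\label{lem:dynkin}
Let $\Phi$ have source $f$, and let $m_s$ be the flow \eqref{flow}. On any filtered space carrying $W,W^0$, let
\[
X_s=e^{(s-t)A}\xi+\int_t^se^{(s-r)A}b_r\,\d r+I_{t,s}+I^0_{t,s},
\]
where $\xi$ is integrable and $\cF_t$-measurable, and $b$ is progressive with $\E\int_t^T|b_r|\d r<\infty$.
\begin{enumerate}[(i)]
\item The process $M_s=\Phi(s,X_s,m_s)+\int_t^s\big(f-\ip{b_r,D_x\Phi}-\cM_\beta\Phi\big)(r,X_r,m_r)\,\d r$ is a martingale.
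\item If $\Phi,f$ are regular in $\cS$ and $b$ is bounded, then for every bounded progressive $k$,
\[
\E\Big[(M_T-M_t)\int_t^T\ip{k_r,\d W_r}\Big]=\E\int_t^T\ip{k_r,\Sigma^*D_x\Phi(r,X_r,m_r)}\,\d r.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix $\Psi\in\cG$ and $s>t$. For $r\in[t,s]$, let $X^{(r)}$ be the state at time $s$ when the drift is switched off after time $r$:
\[
X^{(r)}=e^{(s-r)A}X_r+I_{r,s}+I^0_{r,s}=X^{(t)}+\int_t^re^{(s-q)A}b_q\,\d q.
\]
Define $m^{(r)}$ in the same way from the population. The map $r\mapsto\Psi(X^{(r)},m^{(r)})$ is absolutely continuous, and its derivative is given by the chain rule. The noise after time $r$ is independent of $\cF_r$. So, by \eqref{DR}, the conditional expectation of this derivative given $\cF_r$ is $\mathcal A_r\cR_{s-r}\Psi(X_r,m_r)$, where $\mathcal A_r=\ip{b_r,D_x\,\cdot\,}+\cM_{\beta(r)}$. Therefore
\begin{equation}\label{duh}
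\E[\Psi(X_s,m_s)|\cF_t]=\cR_{s-t}\Psi(X_t,m_t)+\E\Big[\int_t^s\mathcal A_r\cR_{s-r}\Psi(X_r,m_r)\,\d r\Big|\cF_t\Big].
\end{equation}
Apply this to $\Phi(T)$ at time $T$ and to $f(s)$ at time $s$, integrate in $s$, and use Fubini's theorem. The result is $\E[M_T|\cF_t]=M_t$. The same argument applies from any intermediate time.

(ii) Let $\P^\varepsilon$ have as density the stochastic exponential of $\varepsilon\int\ip{k,\d W}$. Under $\P^\varepsilon$ the process $X$ has drift $b+\varepsilon\Sigma k$, while $W^0$ and $m_s$ are unchanged. By (i), $\E^\varepsilon[M_T-M_t]=\varepsilon\,\E^\varepsilon\int_t^T\ip{\Sigma k_r,D_x\Phi}\d r$. Differentiate at $\varepsilon=0$.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $\Phi,c$ be regular in $\cG$ and $\Phi(t)=P^\beta_{t,T}\Phi(T)+\int_t^TP^\beta_{t,s}c(s)\,\d s$. Then $\Phi$ has source $c+\cT_\beta\Phi$.
\end{lemma}
\begin{proof}
By the Markov property and \eqref{duh}, for $r<r'$,
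\begin{equation}\label{step}
\Phi(r)-\cR_{r'-r}\Phi(r')=\int_r^{r'}P^\beta_{r,q}\big[c(q)+\cT_{\beta(q)}\cR_{r'-q}\Phi(r')\big]\d q.
\end{equation}
Apply $\cR_{r-t}$, sum over the intervals $[r,r']$ of a partition of $[t,T]$, and let the mesh go to zero. The right side of \eqref{step} is $O((r'-r)(1+|x|))$. Using this with $r=q$, we see that $\cR_{r'-q}\Phi(r')\to\Phi(q)$ uniformly on bounded sets, and by Lemma \ref{lem:int} the derivatives converge too. The brackets in \eqref{step} stay bounded in $\cG$. Since $\beta$ is bounded, replacing $\cR_{r-t}P^\beta_{r,q}$ by $\cR_{q-t}$ costs $O((q-r)(1+|x|))$. Dominated convergence concludes.
\end{proof}

\section{The Master Equation: Mild Solutions}\label{sec:loc}

To an $H$-valued family $V$, regular in $\cS$, we associate
\begin{equation}\label{bg}
\beta=-\cH_p(x,B^*V),\qquad g=D_xF-\cH_x(x,B^*V).
\end{equation}

\begin{definition}\label{def:mild}
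A \emph{mild solution} of \eqref{ME} on $[t_0,T]$ is a family $U$, regular in $\cG$, such that, with $V=D_xU$,
\begin{equation}\label{mild}
U(t)=\cR_{T-t}G+\int_t^T\cR_{s-t}f(s)\,\d s,\qquad f=F-\cH(x,B^*V)+\cM_\beta U.
\end{equation}
\end{definition}

Let $U$ be a mild solution and $m_s$ the flow \eqref{flow} generated by $\beta$ from $(t,m)$. Let $X$ solve \eqref{state} from $\xi$ at time $t$, with any integrable progressive control $\alpha$, and put $p_s=B^*V(s,X_s,m_s)$. Lemma \ref{lem:dynkin} gives
\begin{equation}\label{verif}
\E\,U(t,\xi,m)=\E\Big[G(X_T,m_T)+\int_t^T\big(F(X_s,m_s)-\cH(X_s,p_s)-\ip{\alpha_s,p_s}\big)\d s\Big].
\end{equation}
We construct $U$ through the following equation for its gradient:
\begin{equation}\label{eqV}
V(t)=e^{(T-t)A^*}P^\beta_{t,T}D_xG+\int_t^Te^{(s-t)A^*}P^\beta_{t,s}g(s)\,\d s.
\end{equation}

\begin{proposition}\label{prop:equiv}
The map $U\mapsto D_xU$ is a bijection between the mild solutions of \eqref{ME} on $[t_0,T]$ and the solutions of \eqref{bg}, \eqref{eqV} that are regular in $\cS$. If $F,G\in\cS$, then $U$ is regular in $\cS$.
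\end{proposition}
\begin{proof}
Let $U$ be a mild solution. Fix $t$ and $h\in H$, and put $h_s=e^{(s-t)A}h$. Differentiating \eqref{mild} with \eqref{DR}, and using the symmetry of $D_xV=D_x^2U$, we find that
\begin{equation}\label{phi}
\varphi(s)=\ip{V(s),h_s}\quad\text{has source}\quad\ip{g(s),h_s}+\cT_\beta\varphi(s).
\end{equation}
Lemma \ref{lem:dynkin} with $b=B\beta$ gives \eqref{eqV}. By \eqref{verif}, $V$ determines $U$.

Conversely, let $V$ solve \eqref{eqV}. Define $U(t)=P^\beta_{t,T}G+\int_t^TP^\beta_{t,s}[F+\ell(x,\beta)]\d s$, where $\ell(x,\beta)=-\ip{\beta,B^*V}-\cH(x,B^*V)$. By Lemma \ref{lem:flow}, $U$ is regular in $\cG$, and in $\cS$ if $F,G\in\cS$. Along \eqref{flow} put $Y_s=V(s,X_s,m_s)$ and $g_s=g(s,X_s,m_s)$. The Markov property gives
\[
Y_r=\E\Big[e^{(T-r)A^*}Y_T+\int_r^Te^{(s-r)A^*}g_s\,\d s\Big|\cF_r\Big].
\]
If $J_s=e^{(s-t)A}h+\int_t^se^{(s-r)A}Bc_r\,\d r$ with $c$ bounded and progressive, Fubini's theorem then yields
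\begin{equation}\label{dual}
\E\Big[\ip{Y_T,J_T}+\int_t^T\big(\ip{g_s,J_s}-\ip{B^*Y_s,c_s}\big)\d s\Big]=\ip{Y_t,h}.
\end{equation}
Take for $J_s$ and $c_s$ the derivatives of $X^x_s$ and $\beta(s,X^x_s,m_s)$ with respect to $x$ in the direction $h$. The corresponding derivative of $\ell(X_s,\beta)$ is $-\ip{c_s,B^*Y_s}-\ip{\cH_x,J_s}$. So the left side of \eqref{dual} is $\ip{D_xU(t,x,m),h}$, and $D_xU=V$. Now Lemma \ref{lem:conv} gives \eqref{mild}.
\end{proof}

\begin{proposition}\label{prop:loc}
For every $L$ there is $\tau(L)>0$ with the following property. If $V_1\in\cS$, $\|V_1\|_1\le L$ and $t_1\le T$, then \eqref{eqV}, with $(t_1,V_1)$ in place of $(T,D_xG)$, has a solution regular in $\cS$ on $[(t_1-\tau(L))^+,t_1]$. Regular solutions are unique on any interval.
\end{proposition}
\begin{proof}
Denote the right side by $\mathcal I(V)$ and put $L'=2M(1+C_0)L+1$. If $\sup_t\|V(t)\|_1\le L'$, then $\|\beta\|_1$ and $\|g\|_1$ are bounded in terms of $L'$. By \eqref{f1}, $\sup_t\|\mathcal I(V)(t)\|_1\le L'$ on an interval whose length depends only on $L$. For two such families, \eqref{f0} gives
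\[
\|\mathcal I(V)(t)-\mathcal I(V')(t)\|_\infty\le C\int_t^{t_1}\|V(s)-V'(s)\|_\infty\d s.
\]
An inequality of this form holds for any two regular families, which proves uniqueness. The iterates $V^{k+1}=\mathcal I(V^k)$, $V^0=V_1$, converge uniformly.

Let $n\ge2$ and suppose that $\|V^k(t)\|_{n-1}$ is bounded in $k$ and $t$. The derivatives of order $n$ of $V^k$ enter those of $\beta$ and $g$ linearly, so \eqref{fn} gives
\[
[V^{k+1}(t)]_n\le C_n\Big(1+\int_t^{t_1}[V^k(s)]_n\d s\Big).
\]
Hence $[V^k(t)]_n$ is bounded in $k$ and $t$ on the same interval. By Lemma \ref{lem:int} the limit is regular in $\cS$.
\end{proof}

\section{The Master Equation: Existence and Uniqueness}\label{sec:glob}

In the next two propositions, $U$ is a mild solution on some $[t_0,T]$ and $V=D_xU$. All constants are independent of $t_0$. Since $|g|\le C(1+|V|)$, equation \eqref{eqV} and Gronwall's lemma give
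\begin{equation}\label{V0}
\|V(t)\|_\infty\le C.
\end{equation}
So the derivatives of $\cH$ are bounded, and $\cH_{pp}\ge cI$, on the range of $p$ that occurs below.

\begin{proposition}\label{prop:hess}
We have $\|D_xV(t)\|_\infty\le C$.
\end{proposition}
\begin{proof}
Fix $(t,x,m)$ and let $(X_s,m_s)$ solve \eqref{flow}. For $h,h'\in H$ define $h_s,h'_s$ and $\varphi$ as in \eqref{phi}. Put $\pi_s=B^*D_x\varphi(s)=B^*D_xV(s)h_s$, and define $\pi'_s$ likewise. Differentiating \eqref{phi} once more, we see that $\psi(s)=\ip{D_xV(s)h_s,h'_s}$ has source
\[
(D_x^2F-\cH_{xx})(h_s,h'_s)-\cH_{xp}(h_s,\pi'_s)-\cH_{xp}(h'_s,\pi_s)-\cH_{pp}(\pi_s,\pi'_s)+\cT_\beta\psi.
\]
Set $n(h)=|h_T|^2+\int_t^T|h_s|^2\d s$ and $\cE(h)=\E\int_t^T|\pi_s(X_s,m_s)|^2\d s$. By Lemma \ref{lem:dynkin} and the Cauchy--Schwarz inequality,
\begin{equation}\label{bil}
|\ip{D_xV(t,x,m)h,h'}|^2\le C\big(n(h)+\cE(h)\big)\big(n(h')+\cE(h')\big).
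\end{equation}

\emph{Case} (R1). By \eqref{phi}, $M_s=\varphi(s,X_s,m_s)+\int_t^s\ip{g,h_r}\d r$ is a martingale, and $|M_T|^2\le Cn(h)$. Lemma \ref{lem:dynkin}(ii) with $k=\Sigma^*D_x\varphi$ gives $\E\int_t^T|\Sigma^*D_x\varphi|^2\d s\le Cn(h)$. Put
\[
b(s)=\|B'^*D_xV(s)\|_\infty,\qquad y_0=1+\|S\|^2,\qquad y(t)=y_0+\int_t^Tb(s)^2\d s.
\]
Since $\pi_s=S^*\Sigma^*D_x\varphi+B'^*D_xV(s)h_s$, we obtain
\begin{equation}\label{en}
n(h)+\cE(h)\le Cy_0\,n(h)+2\int_t^Tb(s)^2|h_s|^2\d s.
\end{equation}
For $|h|\le1$ the right side is at most $Cy(t)$, so \eqref{bil} gives $\|D_xV(t)\|_\infty\le Cy(t)$.

It remains to bound $y$. Let $\kappa(r)=\|e^{rA}B'\|^2$ and $\eta=\int_0^T\kappa(r)\d r$. Use \eqref{bil} and \eqref{en} with $|h|\le1$ and $h'=B'a$, $|a|\le1$. This gives
\[
b(t)^2\le Cy(t)\Big[y_0\big(\kappa(T-t)+\eta\big)+\int_t^Tb(s)^2\kappa(s-t)\,\d s\Big].
\]
We integrate over $[t,T]$, using Fubini's theorem and the monotonicity of $y$, and get
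\[
y(t)\le y_0+C_*\eta\,y(t)^2,
\]
where $C_*$ depends only on $T,M,\|B\|,\cH,F,G$. Choose $\varepsilon_0=1/(5C_*)$. Then $\eta y_0\le\varepsilon_0$ implies that $y$ never takes the value $2y_0$. As $y$ is continuous and $y(T)=y_0$, we conclude that $y\le2y_0$.

\emph{Case} (R2). Apply Lemma \ref{lem:dynkin} to $\varphi$ with zero drift, keeping the flow of measures generated by $\beta$. If $\bar X$ is the uncontrolled state started from $x$ at time $s$, then
\[
\varphi(s,x,m)=\E\Big[\ip{D_xG(\bar X_T,m_T),h_T}+\int_s^T\big(\ip{g,h_r}+\ip{\beta,\pi_r}\big)(r,\bar X_r,m_r)\,\d r\Big].
\]
Given $W^0$, the measure $m_r$ is fixed and $\bar X_r$ is Gaussian with covariance $Q_{r-s}$. By the Cameron--Martin formula and (R2), replacing $x$ by $x+Ba$ changes this Gaussian law by at most $C(r-s)^{-\gamma}|a|$ in total variation. Hence
\[
\|\pi_s\|_\infty\le C|h|+C\int_s^T(r-s)^{-\gamma}\big(|h|+\|\pi_r\|_\infty\big)\d r.
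\]
So $\|\pi_s\|_\infty\le C|h|$, and \eqref{bil} concludes.

\emph{Case} (R3). Let $X,X'$ start from $x,x'$ in the same flow $m_s$. Write $\delta$ for differences, $J=\delta X$, and $p=B^*Y$. The identity \eqref{dual} is linear in $(Y,g)$, so
\[
\ip{\delta Y_t,\delta x}=\E\Big[\ip{\delta Y_T,J_T}+\int_t^T\big(\ip{\delta g_s,J_s}+\ip{\delta p_s,\delta\cH_p}\big)\d s\Big]\ge c\,e,\qquad e:=\E\int_t^T|\delta p_s|^2\d s.
\]
Indeed $\ip{\delta Y_T,J_T}\ge0$, and the integrand is an average of $(D_x^2F-\cH_{xx})(J,J)+\cH_{pp}(\delta p,\delta p)$, because the mixed terms cancel. Gronwall's lemma gives $\sup_s\E|J_s|\le C(|\delta x|+\sqrt e)$. Then \eqref{eqV} gives
\[
|\delta Y_t|\le C(|\delta x|+\sqrt e)\le C|\delta x|+C\sqrt{|\delta Y_t|\,|\delta x|}.
\]
Thus $|V(t,x,m)-V(t,x',m)|\le C|x-x'|$.
\end{proof}

\begin{proposition}\label{prop:lip}
We have $|V(t,x,m)-V(t,x,m')|\le C\,\dd(m,m')$.
\end{proposition}
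\begin{proof}
Let $(X^y_s,m_s)$ and $(X'^y_s,m'_s)$ solve \eqref{flow} from $(t,y,m)$ and $(t,y,m')$. Put $d_s=\dd(m_s,m'_s)$ and $\Delta_s=\sup_x|V(s,x,m_s)-V(s,x,m'_s)|$. Let $p_s=B^*V(s,X^y_s,m_s)$ and $p'_s=B^*V(s,X^y_s,m'_s)$.

\emph{Step 1.} Apply \eqref{verif} to the state $X^y$, first with the flow $m_s$ and then with $m'_s$. Subtracting,
\begin{align*}
U(t,y,m)-U(t,y,m')=\E\Big[&G(X^y_T,m_T)-G(X^y_T,m'_T)+\int_t^T\big(F(X^y_s,m_s)-F(X^y_s,m'_s)\big)\d s\\
&+\int_t^T\big(\cH(X_s^y,p'_s)-\cH(X^y_s,p_s)-\ip{\cH_p(X^y_s,p_s),p'_s-p_s}\big)\d s\Big].
\end{align*}
Integrate against $m(\d y)$ and add the identity with $m$ and $m'$ exchanged. The terms in $F$ and $G$ have a nonnegative sum by monotonicity. With $e=\int\E\int_t^T|p_s-p'_s|^2\d s\,m(\d y)$, we obtain
\[
\frac c2\,e\le\int_H\big(U(t,y,m)-U(t,y,m')\big)(m-m')(\d y)\le\Delta_t\,d_t.
\]

\emph{Step 2.} By Proposition \ref{prop:hess},
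\[
|\beta(s,X^y_s,m_s)-\beta(s,X'^{y'}_s,m'_s)|\le C|p_s-p'_s|+C|X^y_s-X'^{y'}_s|.
\]
Integrating over an optimal coupling of $m,m'$ and using Gronwall's lemma, we get $\sup_s\E\,d_s\le C(d_t+\sqrt e)$.

\emph{Step 3.} In the same way, $|X^x_s-X'^x_s|\le C\int_t^s\Delta_r\d r$. Hence \eqref{eqV} gives
\[
\Delta_t\le C\,\E\Big[d_T+\int_t^T(d_s+\Delta_s)\,\d s\Big].
\]
This holds for every initial triple $(t,m,m')$. Apply it to $(s,m_s,m'_s)$, take expectations with the Markov property, and use Gronwall's lemma backwards in time. The result is
\[
\Delta_t\le C\sup_s\E\,d_s\le C\big(d_t+\sqrt{\Delta_td_t}\big),
\]
so $\Delta_t\le Cd_t$.
\end{proof}

Let $\xi$ have law $m_0\in\cP$ and be independent of $W,W^0$. Controls are integrable and progressive for the filtration of $(\xi,W,W^0)$. An \emph{equilibrium} is a control $\alpha$ that minimizes $J(\cdot\,;m_\cdot)$, where $m_t=\Law(X_t|W^0)$ and $X$ is the state produced by $\alpha$ from $\xi$.

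\begin{theorem}\label{th:master}
Let Assumptions \ref{ass:A}, \ref{ass:H} and \ref{ass:R} hold.
\begin{enumerate}[(i)]
\item Equation \eqref{ME} has a unique mild solution $U$ on $[0,T]$. In particular, $D_xU$ has bounded derivatives of all orders in $(x,m)$.
\item For every $m_0\in\cP$ there is exactly one equilibrium. It is $\alpha_t=-\cH_p(X_t,B^*D_xU(t,X_t,m_t))$, and its cost is $\E\,U(0,\xi,m_0)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By \eqref{V0}, Propositions \ref{prop:hess} and \ref{prop:lip}, and Lemma \ref{lem:int}, there is $L\ge\|D_xG\|_1$ such that every solution of \eqref{eqV} on any $[t_0,T]$ satisfies $\|V(t_0)\|_1\le L$. Proposition \ref{prop:loc} and the Markov property extend it by the fixed time $\tau(L)$, so finitely many steps reach $0$. Propositions \ref{prop:equiv} and \ref{prop:loc} give existence and uniqueness of $U$.

(ii) Let $(\alpha,X,m_\cdot)$ be generated by the feedback $\beta$. By \eqref{verif} and \eqref{fenchel}, $\alpha$ is the only minimizer of $J(\cdot\,;m_\cdot)$ and has the stated cost. If $\alpha'$ is an equilibrium with flow $m'_\cdot$, then
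\[
\big[J(\alpha';m_\cdot)-J(\alpha;m_\cdot)\big]+\big[J(\alpha;m'_\cdot)-J(\alpha';m'_\cdot)\big]\le0,
\]
because the terms in $\ell$ cancel and $F,G$ are monotone. Both brackets are nonnegative. So the first vanishes and $\alpha'=\alpha$.
\end{proof}

\begin{remark}
If $\Sigma_0=0$, then \eqref{verif} with $\alpha=0$ shows that $U(t,x,m_t)$ is a mild solution of the HJB equation of the MFG system. Assumption \ref{ass:R} enters only through Proposition \ref{prop:hess}, and it cannot simply be dropped. For $H=K=\R$, $A=\Sigma=\Sigma_0=0$, $B=1$, $\cH=p^2/2$, $F=0$ and $G=\cos x$, the value function has a corner at $x=0$ once $T-t>1$.
\end{remark}

\section{The Nash System: Convergence}\label{sec:nash}

In this section we also assume $F,G\in\cS$, so that $U$ and $f$ are regular in $\cS$. Constants $C$ do not depend on $N$. Player $i$ has state $X^i$, given by \eqref{state} with noise $W^i$, and cost \eqref{cost} with $m_t=m_{\bX_t}$. The initial state $\bX_0$ is integrable and independent of the noises.

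Products of Hilbert spaces carry their Hilbert norms. We write $\Phi^i(\bx)=\Phi(x_i,m_\bx)$ and $(D_m\Phi)^{ij}(\bx)=D_m\Phi(x_i,m_\bx,x_j)$. In particular,
\[
\beta^i(t,\bx)=-\cH_p\big(x_i,B^*D_xU(t,x_i,m_\bx)\big).
\]
Let $\bR_t$ be the semigroup of the uncontrolled $N$-particle system. For an array $p=(p^{ij})$ of elements of $K$, set
\[
\cN^i(p)=F^i-\cH(x_i,p^{ii})-\sum_{j\ne i}\ip{\cH_p(x_j,p^{jj}),p^{ij}}.
\]
A \emph{mild solution} of \eqref{NS} is a family $(v^i)$ of functions on $H^N$, regular in $\cS$, such that
\[
v^i(t)=\bR_{T-t}G^i+\int_t^T\bR_{s-t}\,\cN^i(\nabla v(s))\,\d s,\qquad\nabla v=(\nabla_jv^i)_{i,j}.
\]
Lemma \ref{lem:dynkin} applies on $H^N$, with no measure variable and with $\bW=(W^0,\dots,W^N)$ as its noise.

\subsection{An approximate solution}
With $f$ as in \eqref{mild}, define
\[
u^i(t)=\bR_{T-t}G^i+\int_t^T\bR_{s-t}f^i(s)\,\d s,\qquad p^{ij}=\nabla_ju^i.
\]
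For an array $q$ with rows $q^i$, put $a^j(q)=-\cH_p(x_j,p^{jj}+q^{jj})$ and
\begin{align*}
\sigma^i(q)&=F^i-\cH(x_i,p^{ii}+q^{ii})+\sum_{j\ne i}\ip{a^j(q),p^{ij}}-f^i,\\
\rho^i(q)&=\sigma^i(q)-\ip{\beta^i,q^{ii}}+\sum_{j\ne i}\ip{a^j(q)-\beta^j,q^{ij}}.
\end{align*}
These definitions give the identities
\begin{equation}\label{alg}
\cN^i(p+q)-f^i=\sigma^i(q)+\sum_{j\ne i}\ip{a^j(q),q^{ij}}=\rho^i(q)+\sum_j\ip{\beta^j,q^{ij}}.
\end{equation}

\begin{lemma}\label{lem:approx}
Uniformly in $(t,\bx)$,
\begin{equation}\label{ap0}
|u^i-U^i|+|a^i(0)-\beta^i|+|\sigma^i(0)|\le C/N.
\end{equation}
If the diagonal entries of $q,\bar q$ have norm at most $1$, then
\begin{equation}\label{ap1}
\begin{aligned}
|a^i(q)-a^i(\bar q)|&\le C|q^{ii}-\bar q^{ii}|,\\
|\sigma^i(q)-\sigma^i(\bar q)|&\le C|q^{ii}-\bar q^{ii}|+\frac CN\sum_j|q^{jj}-\bar q^{jj}|.
\end{aligned}
\end{equation}
If $\cH_p$ and $\cH_{pp}$ are bounded, \eqref{ap1} holds for all $q,\bar q$.
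\end{lemma}
\begin{proof}
Let $\Phi\in\cS$. Given $W^0$, the uncontrolled particles at time $t$ are independent, with variance $\Tr Q_t$. The average of their laws is the uncontrolled flow started from $m_\bx$. Moreover,
\[
D_{x_j}\bR_t\Phi^i=e^{tA^*}\bR_t\big[\delta_{ij}(D_x\Phi)^i+N^{-1}(D_m\Phi)^{ij}\big].
\]
Apply Lemma \ref{lem:lln}, conditionally on $W^0$, to $\Phi$, $D_x\Phi$ and $D_m\Phi$, and compare with \eqref{DR}. Taking $\Phi=G$ and $\Phi=f(s)$, and using \eqref{mild}, we obtain
\[
|u^i-U^i|+|p^{ii}-B^*V^i|\le\frac CN,\qquad\Big|p^{ij}-\frac1NB^*(D_mU)^{ij}\Big|\le\frac C{N^2}\quad(j\ne i).
\]
In particular $|p^{ij}|\le C/N$ for $j\ne i$. Since $f^i=F^i-\cH(x_i,B^*V^i)+N^{-1}\sum_j\ip{\beta^j,B^*(D_mU)^{ij}}$, all the claims follow.
\end{proof}

\subsection{The smoothing case}

\begin{theorem}\label{th:smooth}
Let Assumptions \ref{ass:A} and \ref{ass:H} and condition {\rm(R2)} hold, and let $F,G\in\cS$. For all large $N$, \eqref{NS} has a unique mild solution. The feedbacks $\alpha^i=-\cH_p(x_i,\nabla_iv^i)$ form a Nash equilibrium, and
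\[
\sup_{i,t,\bx}\Big(|v^i(t,\bx)-U(t,x_i,m_\bx)|+|\alpha^i(t,\bx)-\beta^i(t,\bx)|\Big)\le\frac CN.
\]
\end{theorem}
\begin{proof}
Put $\|q\|=\max_i|q^i|$. By Lemma \ref{lem:approx} and the Cauchy--Schwarz inequality, for $\|q\|\le1$,
\[
|\rho^i(q)|\le C(N^{-1}+\|q\|)+C\sqrt N\,(N^{-1}+\|q\|)\|q\|.
\]
Let $\chi(q)=\prod_i\theta(N|q^i|^2)$, where $\theta$ is smooth, $0\le\theta\le1$, $\theta=1$ on $[0,\frac12]$ and $\theta=0$ on $[1,\infty)$. Since $\chi(q)=0$ when $\|q\|\ge N^{-1/2}$,
\begin{equation}\label{rho}
|\chi(q)\rho^i(q)|\le C(N^{-1}+\|q\|)\qquad\text{for all }q.
\end{equation}

\emph{Step 1: a truncated system.} For fixed $N$ we solve
\begin{equation}\label{trunc}
w^i(t)=\int_t^T\bR_{s-t}\Big[\sum_j\ip{\beta^j,\nabla_jw^i}+(\chi\rho^i)(\nabla w)\Big](s)\,\d s.
\end{equation}
The bracket is globally Lipschitz in $\nabla w$, and $\|\nabla\bR_t\phi\|_\infty\le Ct^{-\gamma}\|\phi\|_\infty$ by Lemma \ref{lem:grad}. Hence the gradients $\nabla w_k$ of the Picard iterates converge in the norm $\sup_te^{\lambda t}\|\cdot\|_\infty$ for $\lambda$ large, and the $w_k$ converge uniformly. We have $D^n\bR_t\phi(h_1,\dots,h_n)=\bR_t[D^n\phi(e^{tA}h_1,\dots,e^{tA}h_n)]$. So, once the derivatives of $\nabla w_k$ of order less than $n$ are bounded,
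\[
\|D^n\nabla w_{k+1}(t)\|_\infty\le C_{N,n}\int_t^T(s-t)^{-\gamma}\big(1+\|D^n\nabla w_k(s)\|_\infty\big)\d s.
\]
By induction, all derivatives of $\nabla w_k$, and then of $w_k$, are bounded uniformly in $k$. By Lemma \ref{lem:int}, \eqref{trunc} has a solution regular in $\cS$.

\emph{Step 2: removing the truncation.} We have
\[
|\beta^j(t,\bx)-\beta^j(t,\bx')|\le C|x_j-x'_j|+\frac CN\sum_k|x_k-x'_k|.
\]
So $(\beta^1,\dots,\beta^N)$ is Lipschitz from $H^N$ to $K^N$ with a constant independent of $N$. Let $\bP_{t,s}$ be the transition operators of the system driven by these feedbacks. Lemma \ref{lem:dynkin} turns \eqref{trunc} into
\[
w^i(t)=\int_t^T\bP_{t,s}\big[(\chi\rho^i)(\nabla w(s))\big]\d s.
\]
For $y(t)=\sup_\bx\|\nabla w(t,\bx)\|$, Lemma \ref{lem:grad} and \eqref{rho} give
\[
y(t)\le C\int_t^T(s-t)^{-\gamma}\big(N^{-1}+y(s)\big)\d s.
\]
Thus $y\le C/N$, and then $|w^i|\le C/N$. For large $N$ we have $Ny^2\le\frac12$, so $\chi(\nabla w)=1$. By \eqref{alg}, $v=u+w$ solves \eqref{NS}, and Lemma \ref{lem:approx} gives the stated estimate.

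\emph{Step 3: uniqueness and verification.} The maps $\cN^i$ are Lipschitz on bounded sets, so uniqueness follows from the singular Gronwall lemma applied to the difference of the gradients of two solutions. The feedbacks $\alpha^j$ are bounded and Lipschitz. If player $i$ uses any integrable progressive control $c$ while the others keep their feedbacks, Lemma \ref{lem:dynkin} shows that the cost of player $i$ is
\[
\E\,v^i(0,\bX_0)+\E\int_0^T\big(\ell(X^i_s,c_s)+\cH(X^i_s,\nabla_iv^i)+\ip{c_s,\nabla_iv^i}\big)\d s.
\]
By \eqref{fenchel} this is minimal for $c=\alpha^i$.
\end{proof}

\begin{remark}
The rate $1/N$ cannot be improved. Take $B=0$, $\Sigma_0=0$, $F=0$, $\cH=|p|^2/2$ and $G=(\int\phi\,\d m)^2$ with $\phi\in\cS$. Then $v^i-U^i=N^{-2}\sum_j\operatorname{Var}\phi(e^{(T-t)A}x_j+I_{t,T})$.
\end{remark}

\subsection{The case $B=\Sigma S$}
Here we suppose, as in \cite{FGSw}, that $\cH_p$ and $\cH_{pp}$ are bounded. Then $\ell(x,a)=+\infty$ for $|a|>R:=\sup|\cH_p|$. We use the weak formulation. Under $\P$ the state $\bX$ is uncontrolled, and $(\cF_t)$ is generated by $\bX_0$ and $\bW$. A strategy is a progressive process bounded by $R$. A profile $\alpha$ defines the probability $\P^\alpha$ whose density is the stochastic exponential of $\sum_{j\ge1}\int\ip{S\alpha^j,\d W^j}$. Under $\P^\alpha$ the states solve the controlled equations, and costs are computed under $\P^\alpha$. One may take $\Sigma$ injective, and then the strategies are exactly those depending on the past of all states and of the common noise. We write $\E^\alpha_t=\E^\alpha[\,\cdot\,|\cF_t]$.

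We use two standard facts. A backward SDE with Lipschitz driver and bounded data has a unique square integrable solution, and this solution has moments of all orders. Also, if $c\ge0$ is progressive and $\E_t\int_t^Tc_s\d s\le\kappa$ for all $t$, then
\begin{equation}\label{energy}
\E_t\Big(\int_t^Tc_s\,\d s\Big)^n\le n!\,\kappa^n
\end{equation}
(the energy inequality, see \cite{Ka}). Step 2 below adapts the energy argument of \cite{CDLL} to the backward SDE setting used in \cite{PT}, and Step 3 follows the fixed point method of \cite{Te}.

\begin{theorem}\label{th:struct}
Let Assumptions \ref{ass:A} and \ref{ass:H} hold, with $F,G\in\cS$, $\cH_p,\cH_{pp}$ bounded, and $B=\Sigma S$. Let $\alpha$ be any Nash equilibrium and $Y^i_t$ the conditional remaining cost of player $i$. Then, almost surely,
\[
|Y^i_t-U(t,X^i_t,m_{\bX_t})|\le\frac CN,\qquad\E^\alpha_t\int_t^T|\alpha^i_s-\beta^i(s,\bX_s)|^2\d s\le\frac C{N^2}.
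\]
For all large $N$ there is exactly one Nash equilibrium.
\end{theorem}
\begin{proof}
\emph{Step 1: characterization.} Given the strategies $\alpha^j$, $j\ne i$, solve the Lipschitz equation
\[
Y^i_t=G^i(\bX_T)+\int_t^T\Big(F^i-\cH(X^i,S^*Z^{ii})+\sum_{j\ne i}\ip{\alpha^j,S^*Z^{ij}}\Big)\d s-\int_t^T\ip{Z^i,\d\bW},
\]
where $Z^i=(Z^{i0},\dots,Z^{iN})$. By Girsanov's theorem, the cost of a strategy $\alpha^i$ is
\[
\E Y^i_0+\E^\alpha\int_0^T\big(\ell(X^i,\alpha^i)+\cH(X^i,S^*Z^{ii})+\ip{\alpha^i,S^*Z^{ii}}\big)\d s.
\]
By \eqref{fenchel}, equilibria therefore correspond exactly, through $\alpha^i=-\cH_p(X^i,S^*Z^{ii})$, to square integrable solutions of the system with drivers $\cN^i(S^*Z)$.

By Lemma \ref{lem:dynkin}, $u^i(t,\bX_t)$ solves the backward equation with the same terminal value and driver $f^i$. Its integrand $z^i$ is bounded, and $S^*z^{ij}=p^{ij}$ for $j\ge1$. Put $y^i=Y^i-u^i(\cdot,\bX)$, $\zeta=Z-z$ and $q^{ij}=S^*\zeta^{ij}$. The system becomes
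\begin{equation}\label{bsde}
y^i_t=\int_t^T\big(\cN^i(p+q)-f^i\big)\d s-\int_t^T\ip{\zeta^i,\d\bW},\qquad\alpha^i=a^i(q).
\end{equation}

\emph{Step 2: the estimate.} By \eqref{alg}, under $\P^\alpha$ the driver of \eqref{bsde} is $\sigma^i(q)-\ip{\alpha^i,q^{ii}}$. By Lemma \ref{lem:approx} it is bounded by $C(N^{-1}+|\zeta^i|+N^{-1}\sum_j|\zeta^j|)$. Let $e^i=\E^\alpha_t\int_t^Te^{\lambda s}|\zeta^i|^2\d s$. It\^o's formula for $e^{\lambda s}|y^i_s|^2$ gives
\[
e^{\lambda t}|y^i_t|^2+e^i\le\frac C\lambda\Big(\frac{e^{\lambda T}}{N^2}+e^i+\frac1N\sum_je^j\Big).
\]
Take $\lambda=4C$ and the maximum over $i$. Then $|y^i_t|^2+e^i\le C/N^2$, and Lemma \ref{lem:approx} gives both estimates of the theorem.

\emph{Step 3: existence.} Under $\P^\beta$, the measure associated with the profile $\beta^j(t,\bX_t)$, the driver of \eqref{bsde} is $\rho^i(q)$. Consider the Banach space of progressive processes with norm
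\[
\|\zeta\|_*^2=\max_i\sup_t\Big\|\E^\beta_t\int_t^Te^{\lambda s}|\zeta^i|^2\d s\Big\|_{L^\infty}.
\]
Let $\Gamma(\zeta)$ be the integrand of the solution, under $\P^\beta$, of the equation with zero terminal value and the given drivers $\rho^i(S^*\zeta)$. By Lemma \ref{lem:approx}, $\rho^i(q)-\rho^i(\bar q)=r_1+r_2$, where, with $\delta q=q-\bar q$,
\begin{align*}
|r_1|&\le C|\delta q^i|+\frac CN\sum_j|\delta q^j|,\\
|r_2|&\le C\Big(\sum_j|q^j|^2\Big)^{1/2}|\delta q^i|+C\Big(\sum_j|\delta q^j|^2\Big)^{1/2}|\bar q^i|.
\end{align*}
As in Step 2, the driver $r_1$ produces an integrand of norm at most $C\lambda^{-1/2}\|\zeta-\bar\zeta\|_*$. Fix $\lambda$ so that $C\lambda^{-1/2}\le\frac14$. Next,
\[
\E^\beta_t\int_t^T|r_2|\,\d s\le\kappa:=C\sqrt N\big(\|\zeta\|_*+\|\bar\zeta\|_*\big)\|\zeta-\bar\zeta\|_*.
\]
So the solution with driver $r_2$ is bounded by $\kappa$, and by It\^o's formula for its square, its integrand has norm at most $C\kappa$. Altogether,
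\begin{equation}\label{contr}
\|\Gamma(\zeta)-\Gamma(\bar\zeta)\|_*\le\Big(\tfrac14+C\sqrt N\big(\|\zeta\|_*+\|\bar\zeta\|_*\big)\Big)\|\zeta-\bar\zeta\|_*,\qquad\|\Gamma(0)\|_*\le\frac{C_1}N.
\end{equation}
For large $N$, $\Gamma$ is a contraction of the ball of radius $2C_1/N$. By \eqref{energy} its fixed point has all moments under $\P^\beta$, hence under $\P$. It gives an equilibrium.

\emph{Step 4: uniqueness.} Let $\alpha$ be any equilibrium and $\vartheta=(S(\beta^j-\alpha^j))_j$. By Step 2, $\E^\alpha_t\int_t^T|\vartheta|^2\d s\le C/N$. Let $D_t$ be the density process of $\P^\beta$ with respect to $\P^\alpha$. By the Cauchy--Schwarz inequality and \eqref{energy}, for large $N$,
\[
\E^\alpha_t(D_T/D_t)^2\le\Big(\E^\alpha_t\exp\Big(6\int_t^T|\vartheta|^2\d s\Big)\Big)^{1/2}\le2.
\]
Using \eqref{energy} again,
\[
\E^\beta_t\int_t^T|\zeta^i|^2\d s\le\Big(2\,\E^\alpha_t\Big(\int_t^T|\zeta^i|^2\d s\Big)^2\Big)^{1/2}\le\frac C{N^2}.
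\]
So every equilibrium gives a fixed point of $\Gamma$ with $\|\zeta\|_*\le C/N$. By \eqref{contr} there is at most one for large $N$.
\end{proof}

\begin{corollary}\label{cor:chaos}
In the setting of Theorem \ref{th:smooth} or \ref{th:struct}, let the $X^i_0$ be independent with common law $m_0$ having a finite second moment. Let $\bar X^i$ be the mean field equilibrium trajectory with the same initial state and noises as $X^i$. Then $\sup_t\E|X^i_t-\bar X^i_t|^2\le C/N$.
\end{corollary}
\begin{proof}
In the second setting, expectations and noises are those of $\P^\alpha$. Write
\[
\alpha^i-\beta(t,\bar X^i,m_t)=\big(\alpha^i-\beta^i(t,\bX)\big)+\big(\beta^i(t,\bX)-\beta^i(t,\bar\bX)\big)+\big(\beta^i(t,\bar\bX)-\beta(t,\bar X^i,m_t)\big).
\]
The first term is $O(1/N)$ in $L^2(\d t\otimes\d\P)$. The second is at most $C|X^i-\bar X^i|+CN^{-1}\sum_j|X^j-\bar X^j|$. Given $W^0$, the $\bar X^j_t$ are independent with law $m_t$, and their variance is bounded because $\beta$ is bounded. By Lemma \ref{lem:lln}, the third term has mean square $O(1/N)$. Apply Gronwall's lemma to $\max_i\E|X^i_t-\bar X^i_t|^2$.
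\end{proof}

\section{Examples from Stochastic Optimal Control}\label{sec:ex}

In the first two examples one may take $\cH=|p|^2/2$, or $\cH=\sqrt{1+|p|^2}$ when bounded controls are needed, and
\[
F(x,m)=F_0(x)+\Big\langle\phi(x),\int_H\phi\,\d m\Big\rangle,
\]
with $F_0\in\cS$ and a Hilbert-valued $\phi\in\cS$, and $G$ of the same form. No convexity or smallness is required. On an $L^2$ space, pointwise nonlinear functions of the state must be preceded by a spatial averaging in order to belong to $\cS$.

\subsection{Controlled heat equations}
Let $H=K=\Xi=L^2(\mathcal O)$, where $\mathcal O\subset\R^d$ is smooth and bounded. Let $A$ be the Dirichlet Laplacian, with eigenvalues $-\lambda_k$, $\lambda_k\asymp k^{2/d}$, and let $B=I$.
\begin{enumerate}[(i)]
\item For $d=1$ and $\Sigma=I$, both $B=\Sigma S$ and (R2) with $\gamma=\frac12$ hold, so all our results apply. The same is true for every $A$ allowed in \cite{FGSw}.
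\item Let $d\le3$ and $\Sigma=(-A)^{-\theta/2}$ with $\max(0,\frac d2-1)<\theta<1$. Then $\sum_k\lambda_k^{-1-\theta}<\infty$, and
\[
\|Q_t^{-1/2}e^{tA}\|^2=\sup_k\frac{2\lambda_k^{1+\theta}}{e^{2\lambda_kt}-1}\le Ct^{-1-\theta}.
\]
So (R2) holds with $\gamma=(1+\theta)/2$, and Theorems \ref{th:master} and \ref{th:smooth} apply. For $d\ge2$, no $\Sigma$ satisfying Assumption \ref{ass:A} has $B=\Sigma S$, since this would force $\sum_k\lambda_k^{-1}<\infty$.
\item For any $d$, let $\Sigma$ be the projection on the first $n$ eigenfunctions. Take $S=\Sigma$ and $B'=I-\Sigma$. The quantity in (R1) is at most $1/\lambda_{n+1}$, and $\varepsilon_0$ does not depend on $n$. So Theorem \ref{th:master} applies as soon as $\lambda_{n+1}\ge1/\varepsilon_0$, although the noise has finite rank.
\end{enumerate}

\subsection{Equations with delay}
Consider in $\R^n$ the equation
\[
\d y_t=\Big(\int_{[-r,0]}\eta(\d\theta)\,y_{t+\theta}+\alpha_t\Big)\d t+\sigma\,\d W_t+\sigma_0\,\d W^0_t,
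\]
where $\eta$ is a finite matrix-valued measure and $\sigma$ is invertible. The pair formed by $y_t$ and its past solves \eqref{state} in $H=\R^n\times L^2(-r,0;\R^n)$, with $Ba=(a,0)$ and $\Sigma=B\sigma$. Thus $B=\Sigma\sigma^{-1}$, and Theorems \ref{th:master} and \ref{th:struct} apply to costs depending on the present and past states of all players.

\subsection{An economic model}
In the vintage capital model (see \cite{FGK}), a firm holds capital $x(s)$ of age $s\in(0,\bar s)$. It evolves under $A_0=-\partial_s-\delta$ on $L^2(0,\bar s)$, with zero boundary value at $s=0$. The firm invests $a_0$ in new capital and $a_1(s)$ in old capital. On $H=D(A_0^*)'$ the semigroup extends to a $C_0$-semigroup, and $B(a_0,a_1)=a_0\delta_0+a_1$ is bounded.

Let the output be $\phi(x)=\psi(\ip{c,x})$, where $c\in D(A_0^*)$ and $\psi$ is concave with bounded derivatives of all positive orders. Let the price $\Pi\ge0$ be a nonincreasing function of aggregate output, bounded with all its derivatives. Take quadratic investment costs, $G=0$, and
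\[
F(x,m)=-\Pi\Big(\int_H\phi\,\d m\Big)\phi(x).
\]
Then $F\in\cG$ is convex in $x$. It is monotone, because with $q=\int\phi\,\d m$ and $q'=\int\phi\,\d m'$ the integral in Assumption \ref{ass:H}(ii) equals $-(\Pi(q)-\Pi(q'))(q-q')\ge0$. So (R3) holds, and Theorem \ref{th:master} applies for any admissible noises, including none.

\appendix

\section{Smooth functions of empirical measures}

The following estimate is of the type studied in \cite{CST}. Its constant does not involve the dimension.

\begin{lemma}\label{lem:lln}
Let $\xi_1,\dots,\xi_N$ be independent $H$-valued variables with $\E|\xi_j-\E\xi_j|^2\le\nu$. Let $\mu$ be their empirical measure and $\bar\mu=\E\mu$. Let $\Phi\in\cS$ be Hilbert-valued, with $k\le2$ space variables, and let $\xi_*$ be a list of $k$ of the $\xi_j$ with distinct indices. Then $\Delta=\Phi(\xi_*,\mu)-\Phi(\xi_*,\bar\mu)$ satisfies
\[
|\E\Delta|+\E|\Delta|^2\le C/N,
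\]
where $C$ depends only on $\nu$ and $\|\Phi\|_2$.
\end{lemma}
\begin{proof}
Let $(\xi'_j)$ be an independent copy of $(\xi_j)$. Replacing, inside $\mu$, the variables of $\xi_*$ by their copies changes $\Delta$ by $O(1/N)$ in $L^2$. After conditioning on $\xi_*$, we may thus assume $k=0$. Put
\[
\Lambda(m,z,z')=\int_0^1D_m\Phi(m,z'+r(z-z'))(z-z')\,\d r,
\]
which is antisymmetric in $(z,z')$. Let $\mu_\theta=\theta\mu+(1-\theta)\bar\mu$. Moving a small mass from $\bar\mu$ to $\mu$ along segments and using \eqref{Dm}, we compute the derivative of $\Phi(\mu_\theta)$ and obtain
\[
\E\Delta=\frac1N\sum_j\int_0^1\E\,\Lambda(\mu_\theta,\xi_j,\xi'_j)\,\d\theta.
\]
Exchanging $\xi_j$ and $\xi'_j$ preserves the joint law, changes the sign of $\Lambda$, and moves $\mu_\theta$ by at most $|\xi_j-\xi'_j|/N$ in $\dd$. Hence
\[
|\E\,\Lambda(\mu_\theta,\xi_j,\xi'_j)|\le\frac{[\Phi]_2}{2N}\,\E|\xi_j-\xi'_j|^2\le\frac{[\Phi]_2\,\nu}N.
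\]
Finally, the Efron--Stein inequality bounds the variance of $\Phi(\mu)$ by $[\Phi]_1^2\,\nu/N$.
\end{proof}

\section{A gradient estimate uniform in the number of players}

The proof below is a coupling by change of measure, a method for which we refer to \cite{Wa}. The operators $A,B,\Sigma$ act componentwise on product spaces.

\begin{lemma}\label{lem:grad}
Assume {\rm(R2)}. Let $\mathbf b:[0,T]\times H^N\to K^N$ be bounded, Borel, and $L$-Lipschitz in $\bx$. Let $\bP_{t,s}$ be the transition operators of the $N$-particle system with feedback $\mathbf b$. For bounded Borel $\phi$ and $\mathbf a\in K^N$,
\[
|\bP_{t,s}\phi(\bx+B\mathbf a)-\bP_{t,s}\phi(\bx)|\le C(s-t)^{-\gamma}\|\phi\|_\infty|\mathbf a|,
\]
where $C$ depends on $L$ but not on $N$ or on $\|\mathbf b\|_\infty$.
\end{lemma}
\begin{proof}
The operator $\mathcal K_\tau k=\int_0^\tau e^{(\tau-r)A}\Sigma k_r\,\d r$ on $L^2(0,\tau;\Xi)$ satisfies $\mathcal K_\tau\mathcal K_\tau^*=Q_\tau$. So it has the same range as $Q_\tau^{1/2}$, and the two pseudoinverses give vectors of equal norm \cite[App.~B]{DZ}. By (R2), $\mathcal C_\tau=-\mathcal K_\tau^{-1}e^{\tau A}B$ has norm at most $C\tau^{-\gamma}$. We use this definition for $\tau=2^{-n}T$. For other $\tau$ we use the operator of the largest smaller time of this form, extended by zero, which makes $\mathcal C_\tau$ measurable in $\tau$. Put
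\[
\Gamma_\tau(r)a=e^{rA}Ba+\int_0^re^{(r-q)A}\Sigma(\mathcal C_\tau a)(q)\,\d q,\qquad0\le r\le\tau.
\]
Then $\Gamma_\tau(\tau)=0$ and $\|\Gamma_\tau(r)\|\le C\tau^{1/2-\gamma}$. Acting componentwise, these operators have the same norms on $K^N$.

Let $\bX$ start from $\bx$ at time $t$. Solve pathwise, for $r\in[t,s]$, the Volterra equation
\[
\delta_r=\Gamma_{s-t}(r-t)\mathbf a+\int_t^r\Gamma_{s-q}(r-q)c_q\,\d q,\qquad c_q=\mathbf b(q,\bX_q+\delta_q)-\mathbf b(q,\bX_q).
\]
We have $|c_q|\le L|\delta_q|$, and $(s-q)^{1/2-\gamma}$ is integrable. So there is a unique adapted solution, and $|\delta_r|\le C(s-t)^{1/2-\gamma}|\mathbf a|$. Moreover $\delta_s=0$. Define, as an element of $L^2(t,s;\Xi^N)$,
\[
k=(\mathcal C_{s-t}\mathbf a)(\cdot-t)+\int_t^s(\mathcal C_{s-q}c_q)(\cdot-q)\,\d q,
\]
with each term extended by zero to the left. The restriction of $k$ to $[t,r]$ depends only on $(c_q)_{q\le r}$, so $k$ has a progressive version. By Minkowski's inequality, almost surely,
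\[
\|k\|_{L^2}\le C(s-t)^{-\gamma}|\mathbf a|+C\int_t^s(s-q)^{-\gamma}|\delta_q|\,\d q\le C(s-t)^{-\gamma}|\mathbf a|.
\]
By Fubini's theorem,
\[
\delta_r=e^{(r-t)A}B\mathbf a+\int_t^re^{(r-q)A}(Bc_q+\Sigma k_q)\,\d q.
\]
Thus $\bX+\delta$ solves the particle system from $\bx+B\mathbf a$ with individual noises $W^j+\int k^j\,\d r$, and it coincides with $\bX$ at time $s$. By Girsanov's theorem and uniqueness in law, $\bP_{t,s}\phi(\bx+B\mathbf a)=\tilde\E\,\phi(\bX_s)$ for a probability $\tilde\P$ whose relative entropy with respect to $\P$ is $\frac12\tilde\E\|k\|_{L^2}^2$. Pinsker's inequality gives the claim.
\end{proof}

\end{document}
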